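\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\T{\mathcal{T}}
\def\k{\Bbbk}
\def\d{\partial}
\def\e{\epsilon}
\def\s{\sigma}
\def\tb{\operatorname{tb}}
\def\LCH{\operatorname{LCH}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}

\begin{document}

\title[Diophantine equations in linearized contact homology]{Diophantine equations in linearized contact homology for Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

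\begin{abstract}
From any system of polynomial equations over $\Z$, we construct two Legendrian knots in $\R^3$ with the same classical invariants whose sets of linearized contact homologies agree, over $\Z$ or over a given field, exactly when the system has a solution there. It follows that integer coefficients distinguish knots that no field does, and that no algorithm can compare the integral invariants of two knots. We also realize every recursively enumerable set as a set of torsion orders, and answer two questions of Lipshitz and Ng.
\end{abstract}

\maketitle

\section{Introduction}

Linearized contact homology was the first tool used to separate Legendrian knots in $(\R^3,\ker(dz-y\,dx))$ whose classical invariants (smooth type, Thurston--Bennequin number and rotation number) agree. This paper is about how it depends on its coefficients.

The Chekanov--Eliashberg DGA $\A_\Lambda$ of a Legendrian knot $\Lambda$ was defined over $\Z/2$ in \cite{Che} and lifted to $\Z$ in \cite{ENS}. Each graded augmentation $\e\colon\A_\Lambda\to R$ gives a graded $R$-module $\LCH^\e_*(\Lambda;R)$. \emph{Chekanov's invariant} is the set of isomorphism classes
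\[
\LL(\Lambda;R)=\{\LCH_*^\e(\Lambda;R)\mid \e\colon \A_\Lambda\to R\}.
\]
Melvin and Shrestha \cite{MS} found that $\LL(\Lambda;\Z/2)$ can have more than one element. Lipshitz and Ng \cite{LN} found that the elements of $\LL(\Lambda;\Z)$ can have torsion. Bourgeois and Connolly \cite{BCo} then showed that every graded group allowed by duality belongs to $\LL(\Lambda;\Z)$ for some $\Lambda$, after adding a free summand in degree $0$.

These results describe which groups occur. They leave open whether changing the coefficients helps to tell knots apart, as it does in higher dimensions \cite{EES-ori}. There are reasons to expect that it might not. The existence of an augmentation does not depend on whether one works over $\Z$ or over a field \cite{Leverson}, and the normalized numbers of augmentations over all finite fields are governed by a single ruling polynomial \cite{HR}. Our main result shows that, nevertheless, the dependence of Chekanov's invariant on $R$ encodes arbitrary Diophantine problems.

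\begin{theorem}\label{thm:main}
There is an algorithm that takes a finite system $f$ of polynomial equations with integer coefficients and produces Legendrian knots $\Lambda_f^+$ and $\Lambda_f^-$ in $\R^3$ with the following properties. The two knots are smoothly isotopic, have the same Thurston--Bennequin number, and have rotation number $0$. If $R$ is $\Z$ or any field, then
\[
\LL(\Lambda_f^+;R)=\LL(\Lambda_f^-;R)\quad\Longleftrightarrow\quad f\text{ has a solution in }R.
\]
\end{theorem}

Say that $R$ \emph{distinguishes} two knots if their sets $\LL(\,\cdot\,;R)$ differ.

\begin{corollary}\label{cor:main}
The following hold for pairs of Legendrian knots in $\R^3$ with the same classical invariants.
\begin{enumerate}
\item There is a pair that is distinguished by $\Z$ and by no field.
\item Let $S$ be a finite set of primes. There is a pair that is distinguished by exactly those fields whose characteristic is in $S$, and a pair that is distinguished by exactly those fields whose characteristic is not in $S$.
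\item No algorithm decides whether $\Z$ distinguishes a given pair.
\end{enumerate}
\end{corollary}

\noindent
For (1), apply the theorem to $(2x-1)(3x-1)=0$. For (2), apply it to $nx-1=0$ and to $n=0$, where $n$ is the product of the primes in $S$. Part (3) follows from the unsolvability of Hilbert's tenth problem \cite{Mat}.

Part (3) contrasts with the theorem of Dynnikov and Prasolov \cite{DP} that Legendrian isotopy itself is decidable. Manolescu and Rozenblyum \cite{MR} recently proved that equivalence of abstract semifree DGAs is undecidable. Their DGAs are constructed algebraically, whereas the difficulty here is to stay within the very restricted class of DGAs that come from knots.

Undecidability already appears in the torsion of a single knot. We write $[k]$ for the shift that raises degrees by $k$.

\begin{theorem}\label{thm:re}
A set $W$ of positive integers is recursively enumerable if and only if there are a Legendrian knot $\Lambda$ in $\R^3$, a finitely generated graded free abelian group $G$, and an integer $k$ such that
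\[
W=\{n\geq1\mid G\oplus(\Z/n)[k]\oplus(\Z/n)[-k-1]\in\LL(\Lambda;\Z)\}.
\]
In particular, there is a knot $\Lambda$ for which membership in $\LL(\Lambda;\Z)$ is undecidable.
\end{theorem}

Both theorems are proved in Section~\ref{ssec:proofs}. The augmentations of a closed positive $3$-braid are configurations of vectors in $R^3$. We link the braid with unknots whose linearized homology detects when two of these vectors coincide, and use such coincidences to encode equations (Section~\ref{ssec:config}). The link is turned into a knot by bands that let us change the gradings without changing the smooth type (Section~\ref{ssec:join}).

Lipshitz and Ng end \cite{LN} with two questions, for which their computations suggested positive answers. Must a knot with two different linearized homologies over some field have torsion over $\Z$? Must a knot with torsion have $p$-torsion for every prime $p$? In Section~\ref{ssec:questions} we show that both answers are negative.

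\begin{proposition}\label{prop:questions}
\leavevmode
\begin{enumerate}
\item There is a Legendrian knot $\Lambda$ such that $\LL(\Lambda;\k)$ has two elements for every field $\k$, while every element of $\LL(\Lambda;\Z)$ is free.
\item There is a Legendrian knot $\Lambda$ such that some element of $\LL(\Lambda;\Z)$ has torsion, while all torsion in all elements of $\LL(\Lambda;\Z)$ is killed by $2$.
\end{enumerate}
\end{proposition}

\begin{remark}
Several ingredients come from earlier work. Linking a knot with an unknot of shifted Maslov potential, and then joining the two, is the method of \cite{BG,BCo} and underlies the knots $\Lambda_k$ of \cite{LN}. Our ``chains'' are taken from the fronts of those knots. Redistributing twists to change gradings goes back to Chekanov's examples; see \cite{Che,EFM}. The description of augmentations of positive braids by matrices and flags is from \cite{Kalman,STZ}. Encoding equations by collinearity is von Staudt's construction, familiar from Mn\"ev's universality theorem \cite{Mnev}.
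\end{remark}

\section{Results}

\subsection{Fronts, augmentations, and linearized homology of links}
\label{ssec:background}

We first fix conventions, which agree with those of \cite{LN}; see \cite{ENsurvey} for background. Throughout, $R$ is $\Z$ or a field, and all augmentations are graded.

An \emph{arc} of a front is a smooth piece running from a left cusp to a right cusp. Our fronts carry a Maslov potential $\mu$: an integer for each arc, larger by $1$ on the upper arc of each cusp than on the lower. In particular every component has rotation number $0$. An \emph{eye} is a front with two cusps and no crossings. Strands are numbered from the top, $\s_i$ denotes a crossing of strands $i$ and $i+1$, and words in the $\s_i$ are read from left to right.

A front is \emph{simple} if its right cusps lie on one vertical line. Its DGA is generated by the crossings and right cusps, together with invertible generators for the basepoints. The differential counts embedded disks \cite[Section 2.3]{CLI}, and can be computed by sweeping a vertical line from left to right, as in \cite{Sivek}. Let $M_{PQ}$ be the signed count of left halves of disks that meet the line between the arcs $P$ and $Q$. It is zero unless $P$ is above $Q$. The rules are as follows.
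\begin{itemize}
\item At a left cusp with upper arc $P$ and lower arc $Q$, we have $M_{PQ}=1$, and the other new entries are $0$.
\item Let $b$ be a crossing of $P$ and $Q$, with $P$ above $Q$ to its left. Then $|b|=\mu(P)-\mu(Q)$ and $\d b=M_{PQ}$. On passing $b$, the entry $M_{PQ}$ is reset to $0$, and for $S\neq P,Q$,
\begin{equation}\label{eq:sweep}
M_{SQ}\mapsto M_{SQ}+M_{SP}\,b,\qquad
M_{PS}\mapsto M_{PS}-(-1)^{|b|}\,b\,M_{QS}.
\end{equation}
\item A right cusp $c$ with upper arc $P$ and lower arc $Q$ has $|c|=1$ and $\d c=t_c+M_{PQ}$. We call $M_{PQ}$ the \emph{entry} of $c$.
\end{itemize}

We have placed a basepoint $t_c$ at every right cusp. An augmentation is therefore an assignment of values to the degree $0$ crossings that kills $\d b$ for each crossing $b$ and sends the entry of each right cusp to a unit. The extra basepoints do not change the collection of linearized complexes. Indeed, choose a unit for each left cusp, and write $\lambda_P$ for the unit at the start of $P$. Rescaling each generator with arcs $P,Q$ by $\lambda_P\lambda_Q^{-1}$ multiplies each $M_{PQ}$ by $\lambda_P\lambda_Q^{-1}$. In this way one can arrange that $\e(t_c)=1$ at all but one right cusp of each component.

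Now let $L=L_1\cup\dots\cup L_s$ be a link. A generator with arcs $P,Q$ as above has \emph{type} $(i,j)$ if $P\subset L_i$ and $Q\subset L_j$. It is \emph{mixed} if $i\neq j$. By an augmentation of $L$ we always mean one that vanishes on mixed generators, that is, a tuple $\e=(\e_1,\dots,\e_s)$ of augmentations of the components. The linearized complex then splits by type as $\bigoplus_{i,j}C^\e_{ij}$. Here $C_{ii}^\e$ is the linearized complex of $L_i$, and $C_{ij}^\e$ depends only on $L_i\cup L_j$, $\e_i$ and $\e_j$. Put $H_{ij}^\e=H_*(C^\e_{ij})$. The stable tame isomorphisms induced by Legendrian isotopy respect types (\cite{Mishachev}, \cite[Section 2.5]{CLI}). So the set of families $(H^\e_{ij})_{i,j}$, as $\e$ varies, is an invariant of $L$ with its Maslov potential.

For a knot $\Lambda$, the Euler characteristic of $\LCH^\e_*$ is $\tb(\Lambda)$. We also use Sabloff duality \cite{Sabloff,EES-duality}; see \cite[Section 2.4]{BCo} for the form over $\Z$:
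\begin{align}
\LCH^\e_n(\Lambda;R)&\cong\LCH_\e^{-n}(\Lambda;R) &&\text{for }|n|>1,\label{eq:dual}\\
\dim\LCH_1^\e(\Lambda;\k)&=\dim\LCH^\e_{-1}(\Lambda;\k)+1&&\text{for a field }\k.\label{eq:dual1}
\end{align}

\begin{definition}
A Legendrian knot is \emph{uniform} if it has a $\Z$-valued augmentation and the graded dimension of $\LCH_*^\e(\Lambda;\k)$ is the same for all fields $\k$ and all $\e$.
\end{definition}

A knot with a $\Z$-valued augmentation and no generators of negative degree is uniform, by duality and the Euler characteristic \cite[Section 2.5]{LN}.

\subsection{From links to pairs of knots}
\label{ssec:join}

The next proposition allows us to work with links in the rest of the paper. Call $N\in(4\Z)^s$ \emph{$B$-spread} if the $s^2-s+1$ numbers $0$ and $N_i-N_j$ ($i\neq j$) differ pairwise by more than $B$. For example, $N_i=2^{i+2}B$ is $B$-spread.

\begin{proposition}\label{prop:join}
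Let $L=L_1\cup\dots\cup L_s$ be a link with a Maslov potential whose components are uniform. There are an integer $B>0$ and a finitely generated graded free abelian group $F$ with the following property. For any two $B$-spread vectors $N$ and $N'$, there are Legendrian knots $K_N$ and $K_{N'}$, with the same classical invariants and rotation number $0$, such that for every $R$,
\begin{equation}\label{eq:join}
\LL(K_N;R)=\Bigl\{(F\otimes R)\oplus\bigoplus_{i\neq j}H^\e_{ij}[N_i-N_j]\Bigr\},
\end{equation}
where $\e$ runs over the $R$-valued augmentations of $L$, and likewise for $N'$. The summands in \eqref{eq:join} lie in disjoint ranges of degrees that do not depend on $\e$. Moreover,
\begin{equation}\label{eq:mixeddual}
H_n(C^\e_{ji})\cong H^{-n}(C_{ij}^\e)\qquad\text{for }i\neq j.
\end{equation}
The integer $B$ and the fronts of the knots can be found algorithmically.
\end{proposition}

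\begin{proof}
\emph{Step 1: auxiliary unknots.} By Reidemeister I and II moves, arrange that the front of $L$ is simple, that each component has at least two right cusps, and that the right cusps of $L_i$ lie above those of $L_{i+1}$. Let $d\geq1$ bound the absolute values of the degrees of its generators, and put $B=2d+4$. Add $N_i$ to the potential of $L_i$. This shifts $C^\e_{ij}$ by the even number $N_i-N_j$, and leaves no mixed generator in degree $0$.

For $i<s$, let $c_i$ be the lowest right cusp of $L_i$ and $c_i'$ the highest right cusp of $L_{i+1}$. Between them, and to the right of all crossings, draw a standard unknot $O_i$ as the plat closure of $\s_2$, that is, as two stacked eyes joined by a crossing. Call its right cusps $o_i$ and $o_i'$. Drag the upper one, $o_i$, up across the two arcs of $c_i$ by Reidemeister II moves. The four cusps now occur consecutively in the order $o_i,c_i,o_i',c_i'$.

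Give the two middle arcs of $O_i$ the potential $h+(N_i+N_{i+1})/2$, where $h$ is large compared with the entries of both $N$ and $N'$. The enlarged link $\widetilde L$ still has no mixed generator of degree $0$. Each $O_i$ is uniform. It is also split from the rest of $\widetilde L$, so by invariance every mixed complex involving it is acyclic.

\emph{Step 2: chains.} Let $c$ be a right cusp directly above a right cusp $c'$. Suppose that the potential of the lower arc of $c$ exceeds that of the upper arc of $c'$ by $k\geq2$. To insert a \emph{chain} between them, stack $k$ small eyes between $c$ and $c'$. Then, for each two consecutive right cusps among the resulting $k+2$, cross the lower strand of the upper cusp with the upper strand of the lower cusp, just to the left of the cusps. The Maslov potential extends over the eyes so that the $k+1$ new crossings have degree $0$.

Insert chains between $o_i$ and $c_i$ and between $o_i'$ and $c_i'$, for all $i<s$. These join the components of $\widetilde L$ in the pattern of a path. The result is therefore a simple front of a knot $K_N$ with a Maslov potential. The numbers of eyes in the two chains at $O_i$ are
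\[
k_i=h+\tfrac12(N_{i+1}-N_i)+\text{const},\qquad l_i=h-\tfrac12(N_{i+1}-N_i)+\text{const},
\]
with constants independent of $N$ and $h$. Define $K_{N'}$ in the same way, using the same $h$.

\emph{Step 3: the smooth type.} Smoothly, a chain with $k$ eyes is a band with $k+1$ half twists, and the handedness is the same for all chains. The unknot $O_i$ bounds the disk made from its two eyes and a half-twisted band at its crossing. This disk passes behind both arcs of $c_i$. So it is disjoint from $L$, and meets the chains only where they are attached. Together with its two chains, it forms a single band from $L_i$ to $L_{i+1}$. Replacing $N$ by $N'$ preserves $k_i+l_i$ and changes $k_i$ by an even number. This only slides full twists along that band, so $K_N$ and $K_{N'}$ are smoothly isotopic.

\emph{Step 4: linearized homology.} The chains lie to the right of the crossings of $\widetilde L$, whose differentials are thus unchanged. Just before the new crossings, $M$ is block diagonal, with one block for $\widetilde L$ and one for each new eye. By \eqref{eq:sweep}, and because each chain has at least two eyes, the new crossings are cycles and the entry $w$ of each right cusp is replaced by
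\[
(-b')\,w\,b.
\]
Here $b'$ and $b$ are the new crossings just above and just below the cusp, a factor is omitted if there is no such crossing, and $w=1$ for a new eye. Mixed generators of $\widetilde L$ have nonzero degree. Hence an augmentation of $K_N$ is exactly an augmentation of $\widetilde L$ together with a unit for each new crossing.

The linearized complex of $K_N$ is the direct sum of the mixed complexes of $\widetilde L$ and a complex $D$ spanned by the remaining generators, which lie in degrees $[-d,d]$. The new crossings span a subcomplex of $D$ in degree $0$. After rescaling the cusps by units, the quotient is the sum of the linearized complexes of the components of $\widetilde L$ and a free module in degree $1$. So for $n\neq0,1$,
\[
H_n(D)\cong\bigoplus_i\LCH^{\e_i}_n(L_i;R).
\]
Over a field, the dimensions of these groups depend on neither the field nor the augmentation, since the $L_i$ are uniform. The same follows for $H_1(D)$ from \eqref{eq:dual1} applied to $K_N$. It then follows for $H_0(D)$, because the Euler characteristic of $D$ is the number of chains plus the sum of $\tb$ over the components of $\widetilde L$. None of these dimensions depends on $N$ or $h$.

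By the universal coefficient theorem, $H_*(D)$ is free when $R=\Z$. Thus $H_*(D)\cong F\otimes R$ for a fixed free $F$, which proves \eqref{eq:join}. Taking Euler characteristics gives $\tb(K_N)=\tb(K_{N'})$. Finally, \eqref{eq:mixeddual} is \eqref{eq:dual} for $K_N$ in the degrees near $N_j-N_i$.
\end{proof}

\subsection{Links from configurations of vectors}
\label{ssec:config}

\subsubsection{Probes}
\label{sssec:probes}

Let $J$ be a simple front. A \emph{probe} for $J$ is an eye $U$ whose cusps and lower arc lie below $J$, and whose right cusp is on the same vertical line as those of $J$. Its upper arc $A$ may cross $J$, and is given potential $0$. A probe is uniform and has a unique augmentation.

Write $C^\e(J,U)$ for the mixed complex generated by the crossings where $A$ passes upward through $J$. Let $\eta_S\in C^\e(J,U)$ be the linearization of $M_{SA}$, for an arc $S$ of $J$. Initially $\eta_S=0$. By \eqref{eq:sweep}, it changes only in the following two ways.
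\begin{enumerate}
\item[(a)] If $A$ passes upward through $P$ at a crossing $b$, then $\d^\e b=\eta_P$. After this, $\eta_P$ is reset to $0$, and $\eta_S$ increases by $\e(M_{SP})\,b$ for each $S$ above $P$.
\item[(b)] At a crossing $a$ of $J$ with $P$ above $Q$ to its left, $\eta_P$ decreases by $\e(a)\eta_Q$.
\end{enumerate}

We will use several probes $U_1,\dots,U_\nu$ at once. Their left cusps, lower arcs and right cusps are stacked in this order, and each upper arc passes upward through the lower arc of each earlier probe exactly once. For $i<j$, the complex $C(U_i,U_j)$ does not depend on $J$ or $\e$, and its homology is free. To see the latter, let $b$ be the upward crossing with the lower arc of $U_i$. By (a), the first upward crossing with the upper arc of $U_i$, if there is one, has differential $b$, and all other generators are cycles.

\subsubsection{A family of positive braid closures}
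\label{sssec:braids}

Let $\beta$ be a positive word in $\s_1,\s_2$ representing a pure braid. Define a simple front $J_\beta$ as follows. Start with three nested left cusps, whose arcs from top to bottom are $p_1,p_2,p_3,q_3,q_2,q_1$. Apply the word
\[
\beta\,\s_1\s_3\s_2\s_4,
\]
and close with three stacked right cusps. These pair the arcs as $(p_2,q_3)$, $(p_1,q_2)$ and $(p_3,q_1)$, so $J_\beta$ is a knot. Put $\mu(p_i)=1$ and $\mu(q_i)=0$. The crossings of $\beta\s_1$ have degree $0$, and all other generators have degree $1$.

Assign values in $R$ to the crossings of $\beta$. Along $\beta$, the only nonzero entries of $M$ are the $M_{p_iq_j}$, and their values form a matrix $m\in\SL_3(R)$. It starts as the identity. A crossing $a$ with $P$ above $Q$ to its left subtracts $\e(a)$ times row $Q$ from row $P$.

Suppose that at the end of $\beta$, the matrix $m$ is the permutation matrix $\pi$ with ones in positions $(1,2)$, $(2,3)$, $(3,1)$. Give the next crossing the value $0$. The differentials of the last three crossings then take the values $m_{33},m_{13},m_{32}$, which are $0$, and the entries of the right cusps take the value $1$. So we have an augmentation.

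There is an integer $n_0$ such that, for every $R$, the word
\[
\omega=(\s_1^2\s_2^2)^{n_0}
\]
can carry any $m\in\SL_3(R)$ to any other element of $\SL_3(R)$. Indeed, one factor $\s_1^2\s_2^2$ can perform any elementary operation between adjacent rows, and the other elementary operations are commutators of these. Furthermore, each element of $\SL_3(R)$ is a product of a bounded number of elementary matrices. Over fields this is Gaussian elimination, and over $\Z$ it is a theorem of Carter and Keller \cite{CK}. All our words $\beta$ will end in $\omega$. Consequently, any values on the earlier crossings extend to an augmentation, and $J_\beta$ is uniform.

At any place along $\beta$, the \emph{observed vector} is the row of $m$ belonging to the lowest of the three upper strands. It is \emph{unimodular}, meaning part of a basis of $R^3$. We use probes of the following form. The arc $A$ rises through $q_1,q_2,q_3$ before $\beta$ begins, and then runs between the upper three and the lower three strands. At $r$ chosen places it \emph{hops}: it passes up through the lowest upper strand and immediately back down. At the end of $\beta$ it descends below $J_\beta$. All hops of all probes occupy disjoint intervals of the $x$-axis.

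\begin{lemma}\label{lem:probe}
Let $v_1,\dots,v_r$ be the vectors observed at the hops of such a probe $U$, and put
\[
T=R^3/\langle v_1,\dots,v_r\rangle.
\]
The homology of $C^\e(J_\beta,U)$ is $T$ in degree $0$, is free of rank $r-3+\operatorname{rank}T$ in degree $1$, and is zero otherwise.
\end{lemma}

\begin{proof}
The generators are the three upward crossings with $q_1,q_2,q_3$, in degree $0$, and one crossing $h_i$ for each hop, in degree $1$. Identify the span of the first three with $R^3$. By (a), once $A$ has risen through the lower strands, $\eta_P$ is row $P$ of $m$ for each upper arc $P$. By (b), the $\eta_P$ and the rows of $m$ change in the same way at crossings of $\beta$. A hop over $P$ has $\d^\e h_i=\eta_P$, and its only effect on the $\eta_S$ is to reset $\eta_P$ to $0$. By induction, each $\eta_P$ is always congruent to row $P$ of $m$ modulo the boundaries of the earlier hops. So the image of $\d^\e$ is $\langle v_1,\dots,v_r\rangle$.
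\end{proof}

We call $T$ the \emph{reading} of the probe. By \eqref{eq:mixeddual}, it determines both mixed homologies between $J_\beta$ and $U$.

We will assemble $\beta$ from three kinds of pure braids with marked places, which we call \emph{blocks}. In the following, the matrix entering the block is an arbitrary element of $\SL_3(R)$.
\begin{itemize}
\item A \emph{free block} is the empty word, with one marked place. Any unimodular vector can be observed there.
\item A \emph{line block} is $\s_2^2$, marked before, between and after its crossings. The observed vectors $u,v,w$ satisfy $w=u-\e(a)v$, where $a$ is the second crossing. Conversely, suppose that $u,v$ are part of a basis and $w-u\in Rv$. Then $(u,v,w)$ can be observed: enter with last two rows $v,u$, and give the first crossing the value $0$.
\item A \emph{basis block} is $(\s_2\s_1\s_2)^2$, marked at the start, after the first crossing and after the third crossing. The observed vectors are the three rows of $m$ after the third crossing, so they form a basis. Giving all crossings the value $0$ shows that any basis can be observed, after multiplying one of its vectors by a unit.
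\end{itemize}

\subsubsection{Encoding equations}

Let $f$ be a system of polynomial equations over $\Z$. Move negative terms to the other side, and introduce a variable for each intermediate sum and product. This puts $f$ in the following form: the variables are $x_0,\dots,x_n$, with $x_0=0$ and $x_1=1$, and every other equation reads
\[
x_l=x_ix_j+x_k.
\]
The original variables are among the $x_i$, and the solutions of the old and new systems correspond over every ring.

Take labels $e$, $s_i$ and $z_{ij}$ for $0\leq i,j\leq n$. The \emph{basis triples} are
\[
(s_0,e,z_{ij}),\quad(s_i,e,z_{00}),\quad(s_0,z_{00},z_{11}),\quad(e,z_{00},z_{11}).
\]
The \emph{line triples} are
\[
(s_0,e,s_i),\quad(z_{i0},e,z_{ij}),\quad(z_{0j},s_0,z_{ij}),\quad(z_{00},s_i,z_{1i}),\quad(z_{00},s_1,z_{ii}),
\]
together with $(z_{0k},s_i,z_{jl})$ for each equation $x_l=x_ix_j+x_k$. A \emph{realization} assigns a vector in $R^3$ to each label so that the basis triples are bases and the line triples have determinant $0$.

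\begin{lemma}\label{lem:staudt}
If $(x_i)$ is a solution of $f$ in $R$, then
\begin{equation}\label{eq:standard}
e=(0,1,0),\qquad s_i=(1,x_i,0),\qquad z_{ij}=(x_i,x_j,1)
\end{equation}
is a realization. In it, each line triple $(u,v,w)$ has $u,v$ part of a basis and $w-u\in Rv$. Conversely, every realization has the form \eqref{eq:standard} for some solution, up to the action of $\GL_3(R)$ and multiplication of the vectors by units.
\end{lemma}

\begin{proof}
The first two statements follow by inspection. For instance, $z_{jl}-z_{0k}=x_js_i$ when $x_l=x_ix_j+x_k$.

Given a realization, we may take $s_0,e,z_{00}$ to be the standard basis. The basis triples show that all coordinates of $z_{11}$ are units. After applying a diagonal matrix and rescaling, we may also assume that $z_{11}=(1,1,1)$. Using the basis triples and the first family of line triples, rescale so that $z_{ij}=(a_{ij},b_{ij},1)$ and $s_i=(1,x_i,0)$.

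The second and third families of line triples say that $a_{ij}=a_i$ depends only on $i$, and that $b_{ij}=b_j$ depends only on $j$. We have $a_0=b_0=0$ and $a_1=b_1=1$. The fourth family gives $x_i=b_i$, and the fifth then gives $a_i=b_i$. So \eqref{eq:standard} holds. The determinant of $(z_{0k},s_i,z_{jl})$ is now $\pm(x_ix_j+x_k-x_l)$, so $(x_i)$ is a solution.
\end{proof}

\subsection{Proofs of the theorems}
\label{ssec:proofs}

\subsubsection{Two links with the same probes}

Take one basis block for each basis triple and one line block for each line triple. Label the three marked places of each block by the entries of its triple. Number the pairs of distinct marked places that have the same label by $1,\dots,\nu$, and take two free blocks for each such pair. Let $\beta$ be the product of all these blocks, with a copy of $\omega$ before each block and at the end. Define
\[
L_f=J_\beta\cup U_1\cup\dots\cup U_\nu,
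\]
where the probe $U_i$ hops four times: at the two places of the $i$th pair, and at the two free blocks for that pair.

Define a second link $L_f'$ by keeping the fronts of the probes fixed and replacing $\beta$ by $\omega^{4\nu+1}$, drawn so that exactly one hop lies between each two consecutive copies of $\omega$.

Let $\T$ be the set of isomorphism classes of $R$-modules that can be generated by two elements. Observed vectors are unimodular, so every reading lies in $\T$. Let $\Sigma\subset\T^\nu$ be the set of tuples of readings, over all $R$-valued augmentations of $L_f$. Define $\Sigma'$ in the same way for $L_f'$. Both sets are nonempty.

\begin{lemma}\label{lem:readings}
We have $\Sigma'=\T^\nu$. The following are equivalent:
\begin{enumerate}
\item $f$ has a solution in $R$;
\item $\Sigma=\T^\nu$;
\item $(R^2,\dots,R^2)\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be unimodular, and write $R^3=Rv\oplus V$. For any $w_1,w_2\in V$, the vectors $v+w_1$ and $v+w_2$ are unimodular, and
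\[
R^3/\langle v,v+w_1,v+w_2\rangle\cong V/\langle w_1,w_2\rangle.
\]
Since $R$ is a principal ideal domain, every element of $\T$ has this form. So if two hops of a probe observe unit multiples of $v$, the vectors at its other two hops can be chosen to give any reading in $\T$.

In $L_f'$, the vectors at all hops can be chosen independently. Hence $\Sigma'=\T^\nu$.

Suppose that $f$ has a solution. By Lemma~\ref{lem:staudt} and the description of the blocks, we can arrange that each labeled place of $L_f$ observes a unit multiple of the vector \eqref{eq:standard} for its label. The vectors at the free blocks remain arbitrary, and each is used by only one probe. So (1) implies (2), which clearly implies (3).

Suppose that some augmentation has all readings isomorphic to $R^2$. Let $v,v'$ be the vectors observed at the $i$th pair. The surjection from $R^3/Rv\cong R^2$ to the $i$th reading must be an isomorphism, so $v'\in Rv$. Since $v'$ is unimodular, it is a unit multiple of $v$. Thus each label has a well-defined vector up to units. The blocks force these vectors to be a realization, and Lemma~\ref{lem:staudt} gives a solution.
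\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:join} to the split union of $L_f$ and $L_f'$, all of whose components are uniform. Let $N$ be $B$-spread. Obtain $N'$ from $N$ by exchanging the entry for each component of $L_f$ with the entry for the corresponding component of $L'_f$. Put $\Lambda_f^+=K_N$ and $\Lambda_f^-=K_{N'}$. These knots have the same classical invariants, and their construction is algorithmic and independent of $R$.

Consider the summands in \eqref{eq:join}. Those between $L_f$ and $L_f'$ vanish. Those between two probes are independent of the augmentation, and are the same for $L_f$ as for $L_f'$. The remaining mixed summands are determined by the readings, through Lemma~\ref{lem:probe} and \eqref{eq:mixeddual}. So \eqref{eq:join} for $K_N$ defines a map $\Phi$ from $\T^\nu\times\T^\nu$ to isomorphism classes of graded $R$-modules. It is injective, because each reading appears as the entire homology in its own degree. By the definition of $N'$,
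\[
\LL(\Lambda_f^+;R)=\Phi(\Sigma\times\Sigma'),\qquad
\LL(\Lambda_f^-;R)=\Phi(\Sigma'\times\Sigma).
\]
Since $\Sigma$ and $\Sigma'$ are nonempty, these sets are equal if and only if $\Sigma=\Sigma'$. By Lemma~\ref{lem:readings}, this holds if and only if $f$ has a solution in $R$.
\end{proof}

\subsubsection{Sets of torsion orders}

\begin{proof}[Proof of Theorem~\ref{thm:re}]
A set of the stated form is recursively enumerable, since one can list the $\Z$-valued augmentations and compute the homology of each.

Conversely, let $W$ be recursively enumerable. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, there is a system $f$ such that $W$ is the set of values of one variable, say $x_2$, on the integer solutions of $f$. Add to $L_f$ one more probe $U_{\nu+1}$, which hops at one place labeled $z_{00}$ and at one place labeled $z_{20}$. Let $\Lambda=K_N$ be a knot obtained from this link by Proposition~\ref{prop:join}, and let $k$ be the degree in which the reading of $U_{\nu+1}$ appears.

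If the first $\nu$ readings are all $\Z^2$, then the observed vectors form a realization, as in the proof of Lemma~\ref{lem:readings}. By Lemma~\ref{lem:staudt}, the last reading is then
\[
\Z^3/\langle(0,0,1),(x_2,0,1)\rangle\cong\Z\oplus\Z/x_2
\]
for some solution of $f$. Every solution arises in this way. So, for $n\geq1$, the tuple of readings $(\Z^2,\dots,\Z^2,\Z\oplus\Z/n)$ occurs exactly when $n\in W$.

The homologies between probes are free. By Lemma~\ref{lem:probe} and \eqref{eq:mixeddual}, the group \eqref{eq:join} that corresponds to this tuple is therefore
\[
G\oplus(\Z/n)[k]\oplus(\Z/n)[-k-1],
\]
with $G$ free and independent of $n$. This group determines the tuple, and the theorem follows.
\end{proof}

\subsubsection{Geometric motivation}

The results of \cite{Leverson,HR} prevent the augmentation variety of a knot from being an arbitrary variety. Accordingly, the augmentations of $\Lambda_f^\pm$ are not subject to the equations $f$. Each probe instead marks a simple closed subset of the augmentation variety, on which the homology in one degree jumps. The equations appear only in the intersection of all these subsets, and the grading makes that intersection visible. The free blocks ensure that every pattern of jumps occurs as soon as the intersection has an $R$-point. This is why we never have to classify degenerate configurations.

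\subsection{The questions of Lipshitz and Ng}
\label{ssec:questions}

In the two computations below we omit words containing two or more generators of nonzero degree. Such words affect neither augmentations nor linearizations.

\subsubsection{Several linearized homologies without torsion}

\begin{proof}[Proof of Proposition~\ref{prop:questions}(1)]
Let $J$ be the plat closure of
\[
(\s_2\s_4\s_3^2)^2\,\s_2\s_4.
\]
This is a knot, with potential $1,0,0,-1,-1,-2$ from top to bottom at the left. Call the crossings $\s_2$ from left to right $x_1,x_2,x_3$, and the crossings $\s_4$ likewise $y_1,y_2,y_3$. These have degree $0$. Each $\s_3^2$ consists of a crossing $e_i$ of degree $1$ followed by a crossing of degree $-1$. Letting the variables commute, \eqref{eq:sweep} gives
\[
\d e_1=-x_1y_1,\qquad \d e_2=1+x_1x_2+y_1y_2.
\]
The entries of the three right cusps are $X,-Z,-Y$, where
\[
X=x_1+x_3(1+x_1x_2),\qquad Y=y_1+y_3(1+y_1y_2),\qquad Z=x_3y_1+x_1y_3.
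\]
Note that $Z\equiv XY$ modulo $\d e_1$ and $\d e_2$.

Every augmentation sends one of $x_1,y_1$ to $0$ and the other to a unit. Both cases occur over every $R$: take $y_1=x_3=1$, $y_2=-1$ and the other variables $0$, or exchange the roles of $x$ and $y$.

At an augmentation with $x_1=0$, we have $y_1y_2=-1$. The linearizations of $\d e_1,\d e_2,X,Y$ then span $\langle x_1,x_3,y_1,y_2\rangle$, and that of $Z$ lies in this span. The other case is symmetric. There are five generators of degree $1$, so $\LCH_1^\e$ has dimension $1$ over every field. By \eqref{eq:dual1} and the Euler characteristic, all other groups vanish. Hence $J$ is uniform.

Add a probe $U$ whose upper arc, just after $y_1$, passes up through the two lowest strands and back down. The entry of $M$ between these strands is $-y_1$. By rule (a), $C^\e(J,U)$ is the complex
\[
R\xrightarrow{\ -\e(y_1)\ }R.
\]
This map is either zero or an isomorphism, and both cases occur. Proposition~\ref{prop:join}, applied to $J\cup U$, gives the required knot.
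\end{proof}

\subsubsection{A knot with only $2$-torsion}

\begin{proof}[Proof of Proposition~\ref{prop:questions}(2)]
Let $J$ be the plat closure of
\[
\s_2^2\,\s_1^2\,\s_2^3\,\s_1^2\,\s_2^2.
\]
This is a knot, with potential $1,0,0,-1$ at the left. Call the crossings $\s_2$ from left to right $x_1,\dots,x_7$. They have degree $0$. Each $\s_1^2$ consists of a crossing $e_i$ of degree $1$ followed by a crossing $g_i$ of degree $-1$. By \eqref{eq:sweep}, the nonzero differentials of crossings are
\begin{align*}
\d e_1&=1+x_1x_2, & \d x_3&=g_1x_1,\\
\d e_2&=x_1(1+x_4x_5), & \d x_6&=g_2x_1x_4.
\end{align*}
The upper right cusp has entry $x_1x_4x_7$. The lower one has entry $-x_7x_4x_1$ modulo the two-sided ideal generated by $1+x_2x_1$ and $1+x_5x_4$. Thus an augmentation sends $x_1,x_4,x_7$ to arbitrary units, which determine the values of $x_2$ and $x_5$. The values of $x_3$ and $x_6$ are arbitrary.

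Let $L$ be the union of $J$ and a small Reeb pushoff of $J$. Its augmentations are pairs $(\e_1,\e_2)$ of augmentations of $J$. One of its two mixed homologies is the bilinearized contact homology of $J$; see \cite{BCh} and \cite[Section 4.2]{NRSSZ}. This is the homology of the complex on the crossings and right cusps of $J$ with differential $\delta\circ\d$. Here $\delta$ fixes these generators, kills $1$ and the basepoint generators, and satisfies
\[
\delta(uv)=\delta(u)\e_2(v)+\e_1(u)\delta(v).
\]

Since $\e_i(x_1x_2)=-1$, we have
\[
\delta(1+x_2x_1)=\frac{\e_2(x_1)}{\e_1(x_1)}\,\delta(1+x_1x_2),
\]
and similarly for $x_4,x_5$. We can therefore cancel the pairs $(x_3,g_1)$, $(x_6,g_2)$, $(e_1,x_2)$ and $(e_2,x_5)$. What remains is a complex $R^2\to R^3=\langle x_1,x_4,x_7\rangle$ in degrees $1$ and $0$, whose columns are $\delta(x_1x_4x_7)$ and $-\delta(x_7x_4x_1)$. If $\e_1=\e_2$, this map has rank $1$ over every field, so $J$ is uniform.

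Over $\Z$, all six matrix entries are $\pm1$, so the torsion of the homology is $0$ or $\Z/2$. Let $\e_1$ and $\e_2$ send $(x_1,x_4,x_7)$ to $(1,1,1)$ and $(-1,-1,1)$. Then
\[
\delta(x_1x_4x_7)=-x_1+x_4+x_7,\qquad\delta(x_7x_4x_1)=x_1-x_4+x_7,
\]
and the cokernel is $\Z\oplus\Z/2$. By \eqref{eq:mixeddual}, the other mixed homology always has the same torsion, up to grading. Proposition~\ref{prop:join}, applied to $L$, gives the required knot.
\end{proof}

\subsection{Further comments}

Corollary~\ref{cor:main}(2) is sharp for algebraically closed fields. Only finitely many graded dimensions are possible for a given knot, and each is attained on a constructible set defined over $\Z$. By Chevalley's theorem, the characteristics of the algebraically closed fields that distinguish two given knots form either a finite set of primes or the complement of one. Other fields show finer arithmetic behavior. For example, the equation $x^2+1=0$ gives a pair of knots that $\Z/p$ distinguishes exactly when $p\equiv3\pmod4$.

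Theorem~\ref{thm:main} also reduces Hilbert's tenth problem over $\Q$ to the comparison of the invariants $\LL(\,\cdot\,;\Q)$. A negative solution of that problem has been announced in \cite{H10Q}; it implies that Corollary~\ref{cor:main}(3) holds for $\Q$ as well.

Our results concern sets of linearized homologies. When $f$ has a solution, we do not claim that the DGAs of $\Lambda_f^+$ and $\Lambda_f^-$ are equivalent. The following questions are not answered by our construction.

\begin{question}
Is stable tame isomorphism decidable for the Chekanov--Eliashberg DGAs of Legendrian knots in $\R^3$?
\end{question}

\begin{question}
Is there an algorithm that decides, given a Legendrian knot $\Lambda$, whether some element of $\LL(\Lambda;\Z)$ has torsion?
\end{question}

\end{document}
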